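\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\SetKwFor{ParFor}{for}{dopar}{}
\SetKwComment{Note}{---\,}{}
\SetCommentSty{textit}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Parallel Alias Table Construction without Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alias tables allow drawing one of $n$ weighted items in constant time.
H\"ubschle-Schneider and Sanders showed that a CREW PRAM can build such a table
with linear work and logarithmic span. We give a simpler proof of their theorem.
Earlier constructions determine the exact position of cumulative surpluses among
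cumulative deficits, which takes binary searches or a parallel merge. We observe
that an error of up to one bucket capacity is harmless, and that rounding to an
integer and making one comparison achieves this accuracy. The resulting
algorithm consists of four prefix computations and a constant number of
operations per item.
\end{abstract}

\section{Introduction}\label{intro}

In weighted random sampling, we are given items $1..n$ with weights $w_i\geq0$ of
total $W>0$, and want to draw item $i$ with probability $w_i/W$. (We write $a..b$
for $\{a,\ldots,b\}$.) Simulations, graph generators, and learning algorithms
often need many draws from one distribution. Walker's \emph{alias table}
\cite{Wal77} answers each of them in constant time.

For large inputs, the table itself should be built in parallel. The obstacle is
that the classical construction \cite{Vos91} makes each decision based on the
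weight left over from the previous one. H\"ubschle-Schneider and Sanders overcame
this with their algorithm PSA. The main result of their study of parallel
sampling \cite[Theorem~1]{HS19} is that alias tables can be constructed on a CREW
PRAM with work $\Theta(n)$ and span $\Theta(\log n)$. This theorem is our subject;
we do not revisit the other sampling problems treated there.

Our proof gives the same guarantees. The algorithm is deterministic, the bounds
hold in the worst case for arbitrary weights, and the output is an exact alias
table with $n$ buckets. Table~\ref{tbl:compare} shows what it dispenses with.
There is no search, no division into subproblems, and no sequential packing loop
whose state has to be recovered.

\begin{table}[h]
\caption{Ingredients of three proofs. Each begins by computing $W$ and
separating light from heavy items. The middle column is explained in
Section~\ref{rel}.}\label{tbl:compare}
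\centering\small\smallskip
\begin{tabular}{llll}
\toprule
 & PSA \cite{HS19} & Formulas of \cite{Liu26} + merging & This paper\\
\midrule
Prefix sums of weights & two & two & one\\
Aligning heavy and light items & binary search & parallel merge & rounding, one lookup\\
Sequential phase per processor & packing loop & inside the merge & none\\
Subroutines & scan & scan, merge & scan\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Outline and Contributions.}
Section~\ref{prel} fixes the model and defines alias tables, and
Section~\ref{rel} discusses the work we build on. Section~\ref{s:alias} contains
the whole proof. We first show that any monotone sequence of approximate
positions, which we call \emph{cuts}, yields an exact table. We then find each
cut in constant time and assemble the algorithm. Section~\ref{concl} concludes.

\section{Preliminaries}\label{prel}

\subsection{Machine Model and Scans}

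As in Ref.~\cite{HS19}, we use the CREW PRAM \cite{Jaj92}, whose processing
elements (PEs) may read a memory cell concurrently but must write to distinct
cells. \emph{Work} counts all operations, and \emph{span} is the running time when
arbitrarily many PEs are available. Arithmetic is exact and takes constant time.
This includes rounding to an integer, as it does in
Ref.~\cite[Section~4.3]{HS19}. We only round numbers in $[0,n]$; for integer
weights, this amounts to integer division by $W$.

Our only subroutine is the \emph{scan} \cite{Ble89}. For an associative
constant-time operation $\oplus$, it computes all prefixes
$x_1\oplus\cdots\oplus x_i$ of an array of length $n$ with work $\Theta(n)$ and
span $\Theta(\log n)$: combine adjacent pairs, recurse to obtain the prefixes of
even length, and extend each of these by one element. We use it for sums and
minima.

\subsection{Alias Tables}\label{prel:alias}

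We measure weight in units of $W/n$, so that $\sum_i w_i=n$. An alias table has
$n$ buckets of capacity one. Bucket $i$ holds an amount $q_i\in[0,1]$ of item $i$
and an amount $1-q_i$ of an item $a_i$, its \emph{alias}. The pieces of every item
$j$ must add up to its weight:
\begin{equation}\label{eq:alias}
  q_j+\sum_{i:\,a_i=j}(1-q_i)=w_j .
\end{equation}
A query picks a uniformly random bucket $i$ and returns $i$ with probability
$q_i$ and $a_i$ otherwise. By \eqref{eq:alias}, it returns $j$ with probability
$w_j/n$.

Item $i$ is \emph{light} if $w_i\leq1$ and \emph{heavy} otherwise. We renumber the
items so that the light ones are $1..m$. This takes one scan: if $r_i$ counts the
light items in $1..i$ and $m=r_n$, then item $i$ moves to position $r_i$ if it is
light and to position $m+i-r_i$ if it is heavy. By remembering the old indices,
we can convert the finished table back to the original numbering and unit with
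constant work per bucket.

\section{Related Work}\label{rel}

\subsection{Constructing Alias Tables}

Vose \cite{Vos91} builds alias tables in linear time using lists of light and
heavy items. Fukui and Todo \cite{FT09} instead partition the array into the two
classes and move two pointers over it. PSA \cite[Sections~4.1 and~4.2]{HS19}
parallelizes a similar sweep. It recovers the state of the sweep at evenly spaced
times by binary search on prefix sums, including the unassigned part of the
current heavy item. Each PE then resumes the sweep from one of these states.
Lehmann et al.\ \cite{LHS21} adapt PSA to GPUs. We take the shape of our table
from the sweep: each heavy item is the alias of a range of light buckets and of
the preceding heavy bucket.

Closest to our argument is the \emph{ordered alias table} that Liu et al.\
\cite[Section~III]{Liu26} use for quantum state preparation. They express its
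entries by the exact ranks of the cumulative deficits among the cumulative
surpluses and vice versa, and verify \eqref{eq:alias} by a telescoping sum. Our
Lemma~\ref{lem:table} uses the same calculation under a weaker hypothesis.
Computing their ranks by parallel merging is the shortest route to the theorem
that we know from earlier results. However, the usual proof of the merging bound
\cite[Chapter~2]{Jaj92} splits the input by binary searches and processes the
pieces sequentially. The two phases of PSA thus reappear inside the subroutine.
Giving up exact ranks removes both.

\subsection{Guide Tables}

Tabulating where a cumulative sum passes equally spaced levels is the idea of the
\emph{guide tables} of Chen and Asau \cite{CA74}; see also
Ref.~\cite[Chapter~III]{Dev86}. There, the lookup is followed by a search that is
fast on average. We use such a table, too, but can stop after one comparison even
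in the worst case.

\section{Alias Table Construction}\label{s:alias}

The construction is based on a single sequence, the cumulative \emph{deficit}
\[
  S_i:=\sum_{k\leq i}(1-w_k)\qquad(i\in0..n).
\]
It starts at $S_0=0$, rises over the light items in steps of size between zero and
one, and then strictly decreases over the heavy items to $S_n=0$. The basic idea
is to pair each point of the descent with a point of the ascent that lies at most
one unit below it.

\subsection{From Cuts to Buckets}

We call integers $m=c_m\geq c_{m+1}\geq\cdots\geq c_n\geq0$ \emph{cuts} if
\begin{equation}\label{eq:cut}
  0\leq S_j-S_{c_j}\leq1\qquad\text{for all }j\in m..n.
\end{equation}
They assign to each heavy item $j$ a possibly empty range
$R_j:=(c_j+1)..c_{j-1}$ of light buckets. These ranges partition $(c_n+1)..m$.

\begin{lemma}\label{lem:table}
Given cuts, let $q_i=w_i$ for light $i$ and $q_j=1-(S_j-S_{c_j})$ for heavy $j$.
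Make each heavy item $j$ the alias of the buckets in $R_j$ and, if $j>m+1$, of
bucket $j-1$. This is an alias table, however the remaining aliases are chosen.
\end{lemma}
\begin{proof}
By \eqref{eq:cut}, all $q$-values lie in $[0,1]$. The aliases left open belong to
the buckets $1..c_n$ and $n$. Since $0\leq S_{c_n}\leq S_n=0$, these buckets have
$q$-value one and give nothing to their aliases. All other aliases are heavy, so
\eqref{eq:alias} holds for light items. A heavy item $j$ receives
\[
  \underbrace{1-(S_j-S_{c_j})}_{\text{own bucket}}
  \;+\;\underbrace{S_{c_{j-1}}-S_{c_j}}_{\text{buckets in }R_j}
  \;+\underbrace{S_{j-1}-S_{c_{j-1}}}_{\text{previous heavy bucket}}
  =\;1-(S_j-S_{j-1})\;=\;w_j .
\]
For $j=m+1$, there is no previous heavy bucket, and the third term vanishes
because $c_m=m$.
\end{proof}

\subsection{Finding Cuts by Rounding}\label{ss:round}

One valid choice of $c_j$ is the largest $i\in0..m$ with $S_i\leq S_j$. Up to the
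order of the light items, this is the choice made in Refs.~\cite{HS19,Liu26}, and
it is the reason why they search. We now make a cheaper choice.

The intervals $[S_{i-1},S_i)$ of the light items partition $[0,S_m)$. Hence, for
each integer $t\in[0,S_m)$ there is a unique light item $T[t]$ whose interval
contains $t$. A half-open interval of length at most one contains at most one
integer, so $T$ is strictly increasing. For a heavy item $j$, we have
$0\leq S_j<S_m$ and can define
\begin{equation}\label{eq:round}
  c_j:=\begin{cases}i&\text{if }S_i\leq S_j,\\ i-1&\text{otherwise,}\end{cases}
  \qquad\text{where } i=T[\floor{S_j}].
\end{equation}

\begin{lemma}\label{lem:cuts}
Together with $c_m=m$, the numbers defined by \eqref{eq:round} are cuts.
\end{lemma}
\begin{proof}
Let $j$ be heavy, $t=\floor{S_j}$, and $i=T[t]$. Then $c_j\in0..m$. In the two
cases of \eqref{eq:round}, we have
\[
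  t<S_i\leq S_j<t+1
  \qquad\text{or}\qquad
  S_{i-1}\leq t\leq S_j<S_i\leq S_{i-1}+1,
\]
respectively, and either chain gives \eqref{eq:cut}. Now pass from $j$ to $j+1$,
which lowers $S_j$. If $t$ stays the same, then so does $i$, and the test in
\eqref{eq:round} can only change from true to false, so $c_{j+1}\leq c_j$. If $t$
drops, then $c_{j+1}\leq T[\floor{S_{j+1}}]\leq i-1\leq c_j$.
\end{proof}

\subsection{The Parallel Algorithm}

It remains to fill in $T$ and to tell the light buckets their aliases. For the
former, each light item checks the only integer that its interval can contain.
For the latter, we use the standard technique of labeling the first position of
each range and spreading the labels with a scan \cite{Ble89}.
Algorithm~\ref{alg:round} lists all steps, and Figure~\ref{fig:example} shows a
small instance.

\begin{algorithm}[t]
\caption{Alias table construction by rounding.}\label{alg:round}
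\KwIn{weights $w_1,\ldots,w_n$ with sum $n$, where the light items are $1..m$}
\KwOut{an alias table $(q_1,a_1),\ldots,(q_n,a_n)$}
compute $S_0,\ldots,S_n$;\quad $c_m:=m$\Note*{scan}
\ParFor{$i\in1..m$}{
  $(q_i,a_i):=(w_i,n)$\;
  \lIf{$\ceil{S_{i-1}}<S_i$}{$T[\ceil{S_{i-1}}]:=i$}
}
\ParFor{$j\in(m+1)..n$}{
  compute $c_j$ by \eqref{eq:round}\Note*{one lookup, one comparison}
  $(q_j,a_j):=(1-(S_j-S_{c_j}),\ \min(j+1,n))$\;
}
\ParFor{$j\in(m+1)..n$}{
  \lIf{$c_j<c_{j-1}$}{$a_{c_j+1}:=j$}
}
replace $a_1,\ldots,a_m$ by their prefix minima\Note*{scan}
\end{algorithm}

\begin{figure}[t]
\centering
\begin{tabular}{c@{\qquad}cccc@{\qquad}ccc}
\toprule
$i$   & 1   & 2   & 3   & 4   & 5   & 6   & 7\\
\midrule
$w_i$ & 0.7 & 0.8 & 0.1 & 0.2 & 2.0 & 1.5 & 1.7\\
$S_i$ & 0.3 & 0.5 & 1.4 & 2.2 & 1.2 & 0.7 & 0\\
$c_i$ &     &     &     & 4   & 2   & 1   & 0\\
\midrule
$q_i$ & 0.7 & 0.8 & 0.1 & 0.2 & 0.3 & 0.6 & 1\\
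$a_i$ & 7   & 6   & 5   & 5   & 6   & 7   & 7\\
\bottomrule
\end{tabular}
\caption{An example with $m=4$ and $T[0..2]=\langle1,3,4\rangle$. An exact search
for $S_6=0.7$ would return position 2, whereas rounding gives $c_6=1$. Item 6
still receives its exact weight $0.6+0.2+0.7$, from buckets 6, 2,
and~5.}\label{fig:example}
\end{figure}

\begin{theorem}[H\"ubschle-Schneider and Sanders \cite{HS19}]\label{thm:main}
On a CREW PRAM, an alias table for $n$ items can be built with work $\Theta(n)$
and span $\Theta(\log n)$.
\end{theorem}
\begin{proof}
Scale and renumber the items as in Section~\ref{prel:alias} and run
Algorithm~\ref{alg:round}. The first loop writes each entry of $T$ exactly once.
By Lemma~\ref{lem:cuts}, the second loop computes cuts. The third loop writes $j$
to the first position of each nonempty range $R_j$. The ranges are disjoint, so
these writes are exclusive, too. The labels decrease from left to right and all
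other light buckets hold alias $n$, so taking prefix minima sets $a_i=j$
throughout $R_j$. By Lemma~\ref{lem:table}, the result is an alias table.

There are four scans: for $W$, for the renumbering, for $S$, and for the minima.
Everything else takes constant time per item and is done for all items in
parallel.
\end{proof}

Both bounds are also optimal for the problem. Writing the output takes work
$\Omega(n)$. For the span, take bits $x_3,\ldots,x_n$ and the unscaled weights
$0,1,nx_3,\ldots,nx_n$. Bucket 1 is filled entirely by its alias, which must
therefore have weight at least $W/n$. Thus $a_1=2$ if and only if all bits are
zero. Computing the OR of $k$ bits takes time $\Omega(\log k)$ on a CREW PRAM with
any number of PEs \cite{CDR86}.

\section{Conclusions and Future Work}\label{concl}

The bucket of a heavy item can compensate for an error of up to one unit in the
deficit assigned to it. Since no light item has a deficit above one, a table
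indexed by integers locates the cuts accurately enough, and scans suffice for the
whole construction.

We have not implemented the algorithm. It would be interesting to compare it with
the tuned CPU and GPU versions of PSA \cite{HS19,LHS21}, and to study it in
floating-point arithmetic, where a parallel scan need not preserve the
monotonicity used in Lemma~\ref{lem:cuts}.

\end{document}
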